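# A short proof of the conformal description of hexagonal circle patterns with constant angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Hoffmann showed that hexagonal circle patterns with constant angles are described, up to Möbius transformations, by one complex number $S$ and by edge cross-ratios that satisfy three equations on each hexagon. We give a short, self-contained proof without matrix computations. The three equations say exactly that the holonomy around the hexagon fixes three points, and $S$ plays no part in verifying this.

## 1. The theorem

Let $V$ and $E$ be the vertices and edges of the regular hexagonal lattice. Colour the edges $1,2,3$ by direction, so that the colours appear counterclockwise at every vertex. Any three consecutive edges of a face then have three different colours. Write $v^i$ for the neighbour of $v$ along its edge of colour $i$.

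We use the cross-ratio
$$[a,b,c,d]=\frac{(c-b)(a-d)}{(d-c)(b-a)},$$
which is $q(b,c,d,a)$ in the notation of [BH]. It is Möbius invariant and unchanged when the order of the points is reversed. We need two special cases:
$$[a,\infty,c,d]=1-\frac{a-c}{d-c},\qquad [\infty,b,c,d]=\frac{b-c}{d-c}.\tag{1}$$
A cross-ratio lies in $\mathbb C\setminus\{0,1\}$ exactly when its four points are distinct. Two such quadruples with equal cross-ratios are related by a unique Möbius map.

A map $w:V\to\hat{\mathbb C}$ has a cross-ratio at each vertex,
$$S_v=[w(v),w(v^2),w(v^1),w(v^3)],$$
called $S^{(1)}_v$ in [BH]. A face with consecutive vertices $v_n$ ($n$ mod $6$) gives its edge $v_nv_{n+1}$ the cross-ratio
$$T_n=[w(v_{n-1}),w(v_n),w(v_{n+1}),w(v_{n+2})].$$
So each edge receives two cross-ratios, one from each adjacent face. The *hexagon equations* are
$$T_1=\rho T_4,\quad T_3=\rho T_6,\quad T_5=\rho T_2,\qquad\text{where }\ \rho=\frac{T_1+T_3-1-T_1T_2T_3}{1-T_2}.\tag{H}$$
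They are written $T_1/T_4=T_3/T_6=T_5/T_2=\rho$ in [BH]. Our form also allows $T_n=0$.

The map $w$ is a *hexagonal circle pattern* if it sends the six vertices of each face to a circle, in their cyclic order. It has *constant angles* if the angle between the circles of two adjacent faces depends only on the colour of their common edge.

**Theorem** (the main theorem of [BH], Theorem 4.4). *Let $S\in\mathbb C\setminus\{0,1\}$.*

**(a)** *If $w:V\to\hat{\mathbb C}$ has $S_v=S$ for all $v$, then the two cross-ratios of each edge agree. They define a function $T:E\to\mathbb C\setminus\{1\}$ that satisfies* (H) *on every face.*

**(b)** *Conversely, every $T:E\to\mathbb C\setminus\{1\}$ satisfying* (H) *on every face comes from such a map $w$, unique up to Möbius transformations.*

**(c)** *If $T$ is real and negative, then $w$ is a hexagonal circle pattern with constant angles. The angles are those of the triangle with vertices $0,S,1$.*

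The nondegeneracy conditions $S\ne0,1$ and $T\ne1,\infty$ are implicit in [BH]. Section 4 shows that they are necessary.

## 2. Previous work and what is new

The only proof of the theorem that I know is the original one. It has four ingredients:

1. an identity between two products of three $2\times2$ matrices, which gives (H) [BH, Lemma 4.1];
2. an identity among four cross-ratios of the six points around an edge [BH, Lemma 4.3];
3. trigonometric formulas relating the vertex cross-ratios to the angles;
4. a point-by-point construction of $w$.

The construction reaches a vertex along different routes, and the printed proof does not check that the results agree. This can be supplied by [BH, Theorem A.1]. That theorem is a second identity between triple products, involving three different matrix functions of $T$ and $S$, and its proof is left as a calculation.

There are also general results nearby. Maps of a triangulation can be reconstructed from edge cross-ratios; see Fock and Goncharov [FG] and the account by Lam [L, §2.2]. To apply this here, one would still have to triangulate the hexagons, express the new cross-ratios through $S$ and $T$, and verify two equations at each vertex. The closing conditions for a single polygon with any number of sides are described by continuants in [AFIT, §3].

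**What is new** is the proof below. We identify each of the three equations (H) with one coincidence of points. This one scalar calculation does not involve $S$. It replaces both matrix identities, and it also shows the cyclic order of all six points of a face. The six-point identity is replaced by the visible symmetry of formula (4), and no trigonometry is needed.

The general method of Möbius frames and holonomy is standard; see [HS], [Sch] and [BH, Appendix A]. Our maps $J_e$ are the transition maps of that appendix in another coordinate. The observation that the three circles at a vertex become the sides of a triangle when the vertex is sent to $\infty$ is also in [BH]. We use no result from any of these papers.

## 3. The proof

A *chain* is a sequence of points $z_n\in\hat{\mathbb C}$ in which any three consecutive terms are distinct. By (1), its cross-ratios $T_n=[z_{n-1},z_n,z_{n+1},z_{n+2}]$ lie in $\mathbb C\setminus\{1\}$.

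**Lemma.** *Let $z_{-1},\dots,z_7$ be a chain with cross-ratios $T_0,\dots,T_5$, and put $T_6=T_0$. Then* (H) *holds if and only if*
$$(z_5,z_6,z_7)=(z_{-1},z_0,z_1).$$
*If this holds and all $T_n<0$, then $z_1,\dots,z_6$ lie on a circle in this cyclic order.*

*Proof.* Normalize $(z_2,z_3,z_4)=(0,\infty,1)$. Then (1) gives
$$z_1=\frac1{1-T_2},\quad z_0=\Bigl(1-\frac1{T_1}\Bigr)z_1,\qquad 1-z_5=\frac1{1-T_3},\quad 1-z_6=\Bigl(1-\frac1{T_4}\Bigr)(1-z_5).\tag{2}$$
So $z_0=z_6$ means
$$\frac{T_1-1}{T_1(1-T_2)}=\frac{1-T_3T_4}{T_4(1-T_3)}.$$
Neither side is $0/0$, so we may cross-multiply. The result is $T_1(1-T_2)=T_4(T_1+T_3-1-T_1T_2T_3)$. Thus
$$z_0=z_6\iff T_1=\rho T_4.\tag{3}$$

Apply (3) to the reversed chain $z_5,\dots,z_{-1}$ and to the shifted chain $z_1,\dots,z_7$. Since $\rho$ is symmetric in $T_1$ and $T_3$, we get
$$z_{-1}=z_5\iff T_3=\rho T_6,\qquad\qquad z_1=z_7\iff T_2=\rho'T_5,$$
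where $\rho'=(T_2+T_4-1-T_2T_3T_4)/(1-T_3)$. When $T_1=\rho T_4$,
$$\rho\rho'=\frac{T_1(1-T_2T_3)-\rho(1-T_2)}{1-T_3}=1,$$
so $T_2=\rho'T_5$ is the same as $T_5=\rho T_2$. This proves the equivalence.

If also all $T_n<0$, then (2) gives
$$0=z_2<z_1<z_0=z_6<z_5<z_4<z_3=\infty.\qquad\square$$

### Proof of the theorem

Put $(p_1,p_2,p_3)=(0,S,1)$, so that $[\infty,p_2,p_1,p_3]=S$. Throughout, $\{i,j,k\}=\{1,2,3\}$.

The Möbius maps that exchange $\infty$ and $p_i$ are the involutions $J(z)=p_i+c/(z-p_i)$ with $c\ne0$. By (1),
$$[p_j,\infty,p_i,J(p_k)]=1-\frac{(p_j-p_i)(p_k-p_i)}{c}.\tag{4}$$
This number is symmetric in $j$ and $k$. As $c$ varies, it takes each value in $\mathbb C\setminus\{1\}$ exactly once.

**Part (a).** Since $S_v=S$, each vertex $v$ has a unique Möbius map $F_v$ with
$$F_v(\infty)=w(v),\qquad F_v(p_i)=w(v^i)\quad(i=1,2,3).\tag{5}$$
Let $uv$ be an edge of colour $i$. Then $J=F_u^{-1}F_v$ exchanges $\infty$ and $p_i$. One face at this edge contains the path $u^j,u,v,v^k$, and
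$$\bigl(w(u^j),w(u),w(v),w(v^k)\bigr)=F_u\bigl(p_j,\infty,p_i,J(p_k)\bigr).\tag{6}$$
For the other face, exchange $j$ and $k$. By (4), the two cross-ratios agree. The values of $w$ around a face form a $6$-periodic chain, so the Lemma gives (H).

**Part (b), uniqueness.** For an edge $e$ of colour $i$, let $J_e$ be the involution for which (4) equals $T(e)$. By (6), the maps $F_v$ of any solution $w$ satisfy
$$F_v=F_uJ_e\qquad\text{for every edge }e=uv.\tag{7}$$
The lattice is connected, so (7) determines the $F_v$, and hence $w$, up to one Möbius map acting on the left.

**Part (b), existence.** We claim that the product of the $J_e$ around each face is the identity. List the edges of the face periodically as $e_n$, $n\in\mathbb Z$, and define
$$G_0=\mathrm{id},\qquad G_{n+1}=G_nJ_{e_n},\qquad z_n=G_n(\infty).$$
If $e_{n-1},e_n,e_{n+1}$ have colours $j,i,k$, then
$$(z_{n-1},z_n,z_{n+1},z_{n+2})=G_n\bigl(p_j,\infty,p_i,J_{e_n}(p_k)\bigr).\tag{8}$$
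So $(z_n)$ is a chain with cross-ratios $T(e_n)$. By the Lemma, $(z_5,z_6,z_7)=(z_{-1},z_0,z_1)$. By (8), this says that $G_6$ and $G_0$ agree at three distinct points. Hence $G_6=\mathrm{id}$, which proves the claim.

The plane is simply connected, so every closed edge path can be contracted by inserting and deleting face boundaries and backtracks. By the claim and $J_e^2=\mathrm{id}$, these moves do not change the product of the $J_e$. We may therefore define $F_v$ as the product of the $J_e$ along any path from a fixed base vertex to $v$. Then (7) holds.

Set $w(v)=F_v(\infty)$. For $e=vv^i$ we have $w(v^i)=F_vJ_e(\infty)=F_v(p_i)$. Thus (5) holds, and so $S_v=S$. By (6), each edge $e$ has cross-ratio $T(e)$.

**Part (c).** By the Lemma, $w$ is a hexagonal circle pattern. Orient each circle by the counterclockwise order of the vertices of its face. The three circles at $v$ then pass through $w(v^{i+1}),w(v),w(v^i)$ in this order, for $i$ mod $3$. By (5), they are the images under $F_v$ of the oriented lines through $p_{i+1},\infty,p_i$.

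These lines are the sides of the triangle $p_1p_2p_3$ and do not depend on $v$. Since $F_v$ is conformal, the two circles at any edge of colour $i$ meet at the angle of this triangle at $p_i$. In particular, the three angles sum to $\pi$. (For real $S$ the triangle is flat and the circles coincide.) $\blacksquare$

## 4. Remarks

**The excluded values.** The restrictions in (b) cannot be removed. If $S\ne0,1$, part (a) shows that $T$ must avoid $1$ and $\infty$. If $S\in\{0,1\}$, two of the four points defining $S_v$ coincide. Some face then has consecutive values $a,b,c,d$ with $a=b$ or $a=c$, whose cross-ratio is $\infty$, $1$ or undefined. So even the solution $T\equiv-2$ of (H), which belongs to the regular lattice, is not realized.

The identities asserted in (a) do persist for $S\in\{0,1\}$, wherever their terms are determinate. For (H) this follows by continuity from hexagons with distinct vertices. The two cross-ratios $[a,b,c,d]$ and $[a',b,c,d']$ of an edge both vanish if $b=c$. Otherwise put $b=\infty$ and $c=0$, so that they become $1-a/d$ and $1-a'/d'$. Equality of $S_v$ at the two ends reads $a/a'=d/d'$, which in homogeneous coordinates is the same equation as $a/d=a'/d'$.

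**The Lax representation.** Explicitly,
$$J_e(z)=p_i+\frac{(p_j-p_i)(p_k-p_i)}{(1-T(e))(z-p_i)}.$$
Formula (8) holds for every $T:E\to\mathbb C\setminus\{1\}$, and the Lemma is an equivalence. So on each face, (H) holds if and only if the product of the $J_e$ is the identity for one $S\ne0,1$, and then it is the identity for all such $S$. The Lax representation with spectral parameter $S$ of [BH, Appendix A] thus follows, in our coordinate, with no further calculation.
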